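# A Folk Theorem for Users of Learning Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

A user who delegates a repeated interaction to a learning agent still chooses the utility function that he declares to it. Kolumbus and Nisan called the resulting game between the users the *meta-game* and solved it in several special cases. We prove a folk theorem for it. Suppose that any finite $n$-player game is played in sufficiently many parallel markets. Then the payoffs that fixed declarations can sustain in approximate equilibrium, for all mean-based regret-minimizing agents at once, are exactly the feasible and individually rational ones. The agents may be multiplicative weights or follow the perturbed leader. They need no common initialization, and the declared utilities depend only on the current round. The same approach sustains the monopoly outcome in a single oligopoly market. We also show that the theorem fails for arbitrary regret minimizers and, with three players, for swap-regret minimizers.

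## 1 Introduction

Consider several sellers, each of whom leaves the pricing of his products to a standard learning algorithm. A seller tells his algorithm once what to maximize. From then on the algorithms compete, and the sellers collect their true profits. Kolumbus and Nisan [19] observed that a seller may gain by declaring an objective other than his true one, so that the declarations are the strategies of a meta-game. They found its equilibria in some $2\times2$ games and in linear Cournot duopoly, and studied auctions in [20]. The general question remained: **Which outcomes can users sustain in equilibrium, when all that they choose is the utility function of an off-the-shelf learning agent?**

There are reasons to expect few such outcomes. The folk theorem for repeated games rests on threats, and [19] stress that a regret-minimizing agent makes none. In their Cournot meta-game, competition is fiercer than in the original game. Nisan and Zerah [22] recently proved that a broad class of truthfully informed learners cannot collude in logit price competition. Moreover, a user has no control over equilibrium selection. If the declared game has an equilibrium in which everyone punishes everyone, the agents may settle there.

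We show that the meta-game is nevertheless as rich as the repeated game itself.

> **Main theorem (informal).** Let a finite game be played in $K$ parallel markets, where $K$ is polynomial in the number of players and in $1/\epsilon$. For every feasible and individually rational payoff vector $U$ there are declarations with the following property. Whichever mean-based regret-minimizing agents the users employ, they earn $U$ up to $\epsilon$, and no user can earn more than $U_i+\epsilon$ by deviating. As $\epsilon\to0$, no other payoff vector has this property.

The deviating user may change his declaration, or even replace his agent by an arbitrary adaptive strategy. Thus multiplicative weights with suitable fixed rewards is an approximate equilibrium of the repeated game.

The proof has two main ideas. First, the users declare a game in which each agent should be almost as aggressive as the most aggressive of the others. Left alone, the agents undo each other's aggression one step at a time, by iterated dominance. A deviator who stays aggressive stops this process and is punished. Second, with three or more players the agents must agree on whom to punish, although the declared utility has no memory and punishing itself looks like deviating. We show that the deviator always stays one step ahead of the others, and that mean-based agents detect this.

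Sections 3 and 4 develop the first idea in a single market. Section 5 contains the main theorem and shows that its assumptions cannot simply be dropped. The proofs are in the appendices.

## 2 The Meta-Game Model

A game $G$ has $n\ge2$ players, finite action sets $A_i$ with at least two elements each, and true utilities $u_i:A\to[0,1]$. Our examples use other scales when this is convenient. A payoff vector is *feasible* if it lies in the convex hull of $u(A)$. It is *individually rational* if each player $i$ gets at least
$$\underline u_i=\min_{x_{-i}\in\prod_{j\ne i}\Delta(A_j)}\ \max_{a_i\in A_i}u_i(a_i,x_{-i}).$$
We use the model of [19] with unrestricted parameter spaces.

**Definition 1.** In the *meta-game*, each user $i$ declares a function $v_i:A\to\mathbb R$ to his agent. The agents play for $T$ rounds. They randomize independently and observe the action profile after each round. Each agent knows $T$ and its own declaration. The utility $\Pi_i^T(v)$ of user $i$ is the expected average of his true utility $u_i$ over the $T$ rounds.

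The following properties are required for every declaration and against all strategies of the opponents. The rates $\rho_T,\gamma_T\to0$ may depend on the game and on the declaration, but not on those strategies.

**Definition 2.** Agent $j$ is

- a *regret minimizer* if $\mathbb E\sum_{\tau\le T}[v_j(b,a^\tau_{-j})-v_j(a^\tau)]\le\rho_TT$ for every action $b$;
- a *swap-regret minimizer* if the same holds with $\pi(a_j^\tau)$ in place of $b$, for every map $\pi:A_j\to A_j$;
- *mean-based* if in every round it plays each stale action with probability at most $\gamma_T$, where an action is *stale* if its cumulative declared utility over the previous rounds is more than $\gamma_TT$ below that of another action;
- *domination-avoiding* if, for all actions $b,b'$, it plays $b$ in $o(T)$ rounds whenever $b'$ is strictly better than $b$ in all but $o(T)$ rounds, with both counts taken in expectation.

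Mean-based agents were introduced in [9], where it is shown that they include multiplicative weights, follow the perturbed leader and EXP3. The last property is a fixed-horizon version of the notion in [22]. Mean-based agents and swap-regret minimizers both have it (Lemma 2).

**Definition 3.** Declarations $v$ *$\epsilon$-implement* a payoff vector $U$ for a class of agents if, for every choice of agents from the class, all sufficiently large $T$, and every user $i$,
$$|\Pi_i^T(v)-U_i|\le\epsilon\qquad\text{and}\qquad \Pi_i^T(v_i',v_{-i})\le U_i+\epsilon\quad\text{for all }v_i'.$$

Such a profile is a $2\epsilon$-equilibrium of the meta-game, whichever agents from the class are used. In all our positive results, the second inequality holds even when user $i$ replaces his agent by an arbitrary strategy. Our negative results use only changes of declaration.

**Proposition 1.** *If some declarations $\epsilon$-implement $U$ for mean-based regret minimizers, then $U_i\ge\underline u_i-\epsilon$ for all $i$, and some mixed strategy profile $x$ satisfies $|u_i(x)-U_i|\le\epsilon$ for all $i$.*

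## 3 Two-Player Games

Our running example is the prisoner's dilemma
$$u_1=d_1-2d_2,\qquad u_2=d_2-2d_1, \tag{1}$$
where $d_i$ is the probability that player $i$ defects. Cooperation yields $(0,0)$ and defection yields $(-1,-1)$.

Suppose that the agents choose among the probabilities $1,\frac12,\frac14,\dots,2^{-L}$ and observe each other's choices. Each user tells his agent that it loses $1$ if its probability is less than half of its opponent's. It also loses a tiny amount $\eta$ for each step by which its probability is above $2^{-L}$.

In this declared game, $1$ is strictly dominated by $\frac12$. Once $1$ is removed, $\frac12$ is dominated by $\frac14$, and so on. The agents therefore learn to cooperate almost fully.

Now let user 1 do anything at all. Agent 2 could avoid the large penalty by always defecting, at a cost of only $\eta L$. Since it minimizes regret, it pays the large penalty in at most an $\eta L+o(1)$ fraction of the rounds. In every other round $d_2\ge d_1/2$, so user 1 earns at most $0$.

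The declared game is a traveler's dilemma [5] that unravels toward cooperation. The next definition isolates what the argument needs.

**Definition 4.** Let $r^0,\dots,r^L$ be action profiles. The *level* $\ell(a_i)$ of an action is the least $t$ with $r_i^t=a_i$, and is $L+1$ if there is no such $t$. The profiles form a *$\delta$-ladder for $U$* if, for every $i$:

1. $|u_i(r^0)-U_i|\le\delta$;
2. $u_i(a)\le U_i+\delta$ whenever each $j\neq i$ plays $r_j^{t_j}$ for some $t_j\ge\ell(a_i)-1$.

**Lemma 1.** *If $U$ has a $\delta$-ladder, then some dominance-solvable declared game $3\delta$-implements $U$ for domination-avoiding regret minimizers.*

A *mixed-action version* of $G$ is a game with finite action sets $X_i$, where $A_i\subseteq X_i\subseteq\Delta(A_i)$, and with the expected payoffs of $G$. For two players, such versions always contain the ladders that we need.

**Theorem 1.** *Let $G$ be a two-player game. A vector $U$ is individually rational and equal to $u(x)$ for some mixed profile $x$ if and only if, for every $\epsilon>0$, it can be $\epsilon$-implemented for domination-avoiding regret minimizers in some mixed-action version of $G$.*

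## 4 Oligopoly Games

In the Cournot example of [19], the price is $1-q_1-q_2$ and the unit cost is $\frac12$. Each firm earns $1/36$ when both are truthful. It earns $1/50$ in the equilibrium of the meta-game in which only the cost can be misreported. With unrestricted declarations, the firms can share the monopoly profit and earn $1/32$ each. The quantities themselves form the ladder.

**Theorem 2.** *Consider a symmetric $n$-player game with actions in $[0,1]$, in which $u_i$ is continuous and is non-increasing in the actions of the other players. Let $g(x)=u_i(x,\dots,x)$, and let $w$ be any value of $g$ with $w\ge\max_yu_i(y,1,\dots,1)$. For every $\epsilon>0$ and all large $N$, the vector $(w,\dots,w)$ can be $\epsilon$-implemented for domination-avoiding regret minimizers on the action grid $\{0,\frac1N,\dots,1\}$. In particular, this holds for $w=\max g$.*

After the order of the actions is reversed, the theorem also covers public goods and logit price competition on an interval of prices above cost. So the mean-based and swap-regret agents that reach competitive prices under truthful declarations [22] sustain the monopoly price in an equilibrium of the meta-game.

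## 5 Multi-Market Games

The prisoner's dilemma with two pure actions has no room for a ladder. Users often meet in many markets at once, however, as advertisers do on many keywords. Let $G^K$ be the game in which player $i$ chooses a *plan* $s_i\in A_i^K$ and receives the average $\bar u_i(s)$ of his utilities in the $K$ markets. This is an ordinary finite game. Each user has one agent, whose actions are plans, and he declares to it one function of the current profile of plans.

**Theorem 3 (folk theorem).** *Let $G$ be any finite $n$-player game and let $0<\epsilon<1$.*

1. *There is $K_0=O(n^2\epsilon^{-4}\log(n/\epsilon))$ such that, for all $K\ge K_0$, every feasible and individually rational payoff vector of $G$ can be $\epsilon$-implemented in $G^K$ for mean-based regret minimizers.*
2. *If $U$ can be $\epsilon$-implemented in some $G^K$ for this class, then $U$ is within $\epsilon$ of a feasible vector in every coordinate, and $U_i\ge\underline u_i-\epsilon$ for all $i$.*

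The bound $K_0$ does not depend on the number of actions. To construct the declarations, we divide the markets into a short header and about $1/\epsilon$ blocks. In the header, an agent announces a level $\ell$ and a suspect $k$. It should play a minimax strategy against $k$ in the first $\ell$ blocks and follow the target play in the others. Its declared utility has four terms:

- a large penalty for being more than one level below another agent;
- a large penalty for failing a statistical test of its punishment;
- a small cost for each level;
- a small reward that grows geometrically with the current level of its suspect.

The first three terms form a ladder. The fourth identifies the deviator. A mean-based agent rises to level $t$ only after someone else has reached level $t+1$ in a non-negligible fraction of the past rounds. With geometric weights, the cumulative score of the deviator is therefore far above that of everyone else, once it is non-negligible.

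If one profile punishes all the players, there is no need to identify anyone, and a larger class of agents suffices.

**Theorem 4.** *Let $U$ be feasible, and suppose that some mixed profile $\lambda$ satisfies $\max_{a_i}u_i(a_i,\lambda_{-i})\le U_i$ for all $i$. Then for $K\ge K_0$, the vector $U$ can be $\epsilon$-implemented in $G^K$ for domination-avoiding regret minimizers, and in particular for swap-regret minimizers.*

The hypothesis holds whenever $U$ weakly dominates a Nash equilibrium payoff, which gives the counterpart of Friedman's theorem [14]. For two players it holds for every individually rational $U$. In that case, a truthful declaration to any regret minimizer guarantees $\underline u_i-o(1)$. So with two users, even equilibria that are tailored to particular regret minimizers yield no further payoffs in the limit.

The last theorem shows that we can neither do without replication nor enlarge the class of agents freely.

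**Theorem 5.**

1. *In the prisoner's dilemma (1) with pure actions and one market, $(0,0)$ cannot be $\epsilon$-implemented for mean-based regret minimizers if $\epsilon<1$.*
2. *In the same game with any number of markets, $(0,0)$ cannot be $\epsilon$-implemented for all regret minimizers if $\epsilon<1/11$.*
3. *Some three-player game has a Pareto-efficient and strictly individually rational payoff vector that cannot be $\epsilon$-implemented for swap-regret minimizers, with any number of markets, if $\epsilon<3/20$.*

Part 3 reverses a familiar comparison. A single mean-based learner can be exploited more than a swap-regret minimizer [12], but a team of mean-based learners can enforce payoffs that a team of swap-regret minimizers may fail to enforce.

The two-player declared game of Theorem 4 is dominance solvable, and its guarantee against deviations uses only regret minimization. By Part 2, it must therefore have coarse correlated equilibria other than its solution. Thus the uniqueness asserted in [19, Lemma 1] does not hold for all dominance-solvable games; see also [22, 28].

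## 6 Further Related Work

The closest work is [19, 20], where the declarations consist of a few parameters and the games have special structure. Later work studies meta-games in which users choose payments between agents [18], the hyperparameters of Q-learning [11], or learning rates [4]. To our knowledge, no characterization for general games was known.

Several results obtain many outcomes by giving the designer more control. In [10, 21], no-regret algorithms are built to follow an agreed schedule. In [2], high prices arise between a no-regret learner and an optimizer who need not be such a learner. The folk theorem of [3] concerns reinforcement learners that use strategies with recall and start near the desired equilibrium. The folk theorem of [26] concerns a repeated game between language models that advise populations of clients. Our declarations are chosen once, have no recall, and work for a whole class of algorithms.

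Folk theorems are also known for delegation with observable contracts [13, 23] and for programs or devices that read one another [17, 27]. Our agents never see each other's declarations and are not assumed to coordinate on an equilibrium. The games in which all regret minimizers reach a single outcome are characterized in [25].

Our constructions use several known ideas. Splitting an outcome into small pieces that are settled one by one through iterated dominance is due to Abreu and Matsushima [1]. Linking many copies of a problem appears in [6, 16], and statistical review of a player's behavior in [24]. Elimination of dominated actions by learners is studied in [7, 22]. The stationary distributions in the proof of Theorem 5 follow Hart and Schmeidler [15].

## 7 Conclusion

When users may declare any objective, standard learning algorithms place no restriction on multi-market equilibrium payoffs beyond those of the repeated game. The same mechanism supports cooperation in a social dilemma and collusion in a market. A regulator who verifies that a firm runs a standard algorithm must therefore also examine its objective.

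Our theorems assume that agents observe each other's actions. They concern approximate equilibria and long horizons, and the constants in the proofs are exponential in $1/\epsilon$. It remains open whether short horizons suffice, what can be achieved under imperfect monitoring, and exactly which payoffs can be implemented for three or more swap-regret minimizers.

## Appendix A. Regret-Minimizing Agents

The first lemma is essentially from [7, 22]. We prove it for our definitions.

**Lemma 2.** *Mean-based agents and swap-regret minimizers are domination-avoiding. If all agents are domination-avoiding, then every action removed by iterated strict dominance by pure actions is played in $o(T)$ rounds in expectation.*

*Proof.* Let $N$ count the rounds in which $b'$ is not strictly better than $b$. Let $\theta>0$ be a lower bound on the advantage of $b'$ when it is strictly better, and let $C=\max v_j-\min v_j$.

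If $b$ is not stale in round $\tau+1$, then $\theta\tau-(\theta+C)N\le\gamma_TT$. So when $\mathbb EN=o(T)$, the last round in which $b$ is not stale has expectation $o(T)$. A mean-based agent plays $b$ while it is stale in at most $\gamma_TT$ rounds in expectation.

If an agent plays $b$ in $N_b$ rounds, then swapping $b$ for $b'$ gains at least $\theta N_b-(\theta+C)N$. So a swap-regret minimizer has $\mathbb EN_b=o(T)$ when $\mathbb EN=o(T)$.

The second claim follows by induction on the order of elimination. An action that eliminates $b$ is strictly better than $b$ unless some opponent plays an action that was removed earlier. ∎

**Lemma 3.** *For every Nash equilibrium $x$ of a declared game $v$, there are mean-based regret minimizers with $\Pi^T(v)\to u(x)$.*

*Proof.* Let $c_b(\tau)$ be the cumulative declared utility of action $b$ of agent $j$ after $\tau$ rounds. Given $v_j$, the agent draws from $x_j$ as long as $|c_b(\tau)-\tau v_j(b,x_{-j})|\le T^{2/3}$ for all $b$. After the first violation, it plays $b$ with probability proportional to $\exp(c_b(\tau)/\sqrt T)$. Given any other declaration, it uses the second rule throughout.

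The agent is mean-based with $\gamma_T=2T^{-1/3}$. In the first phase, its actions trail the leading action by at most $2T^{2/3}$. In the second phase, a stale action has probability at most $\exp(-2T^{1/6})$.

Let $\sigma$ be the length of the first phase. The mixed actions of that phase earn $\sum_bx_j(b)c_b(\sigma)\ge\max_bc_b(\sigma)-O(T^{2/3})$. For the second phase, let $\Phi(\tau)=\sqrt T\ln\sum_b\exp(c_b(\tau)/\sqrt T)$. The mixed action in round $\tau+1$ earns at least $\Phi(\tau+1)-\Phi(\tau)-O(T^{-1/2})$. So this phase earns at least $\max_bc_b(T)-\max_bc_b(\sigma)-O(\sqrt T)$, and the total regret is $O(T^{2/3})$.

When all agents are of this kind, Hoeffding's inequality and a union bound show that with probability $1-o(1)$ no agent leaves the first phase. ∎

*Proof of Proposition 1.* Lemma 3, applied to a Nash equilibrium of $v$, gives the second claim. For the first, apply it to a Nash equilibrium $x$ of $(u_i,v_{-i})$. Player $i$ best-replies in $x$ according to his true utility, so $\underline u_i\le u_i(x)\le U_i+\epsilon$. ∎

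The next lemma uses the schedule construction of [21] and [19].

**Lemma 4.** *Let $\mu$ be a distribution on action profiles under which every player $j$ in a set $J$ has non-positive regret with respect to $v_j$. There are regret minimizers whose empirical play converges to $\mu$ when each $j\in J$ declares $v_j$ and all other users declare $0$. The same holds for swap regret.*

*Proof.* Fix a sequence of profiles whose empirical distribution converges to $\mu$. Given its designated declaration, each agent follows this sequence until someone departs from it. It then starts a swap-regret minimizer [8]. Given any other declaration, it uses that algorithm throughout. The regret of the relevant kind on a prefix of length at most $T$ is $o(T)$, uniformly over such prefixes. ∎

## Appendix B. Two-Player Games

*Proof of Lemma 1.* Let $M_{-j}=\max_{k\ne j}\ell(a_k)$. Say that $j$ *lags* if $a_j\notin\{r_j^t:t\ge M_{-j}-1\}$. With $\eta=\delta/(n(L+1))$, declare
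$$v_j(a)=-\mathbf 1[j\text{ lags}]-\eta\,\ell(a_j).$$

Suppose that all remaining actions have level at most $t$, where $1\le t\le L+1$. Then $r_j^{t-1}$ never lags and has level at most $t-1$, so it strictly dominates every action of level $t$. The game is therefore dominance solvable with solution $r^0$. By Lemma 2, the payoffs converge to $u(r^0)$.

Now let user $i$ use any strategy. For $j\ne i$, the action $r_j^L$ never lags, so it earns at least $-\delta/n$. Agent $j$ therefore lags in an expected fraction of at most $\delta/n+o(1)$ of the rounds. When no agent $j\ne i$ lags, the second ladder condition gives $u_i\le U_i+\delta$. Hence user $i$ earns at most $U_i+2\delta+o(1)$. ∎

*Proof of Theorem 1.* A mixed-action version has the same minimax values and the same payoffs of mixed profiles as $G$. The set of these payoffs is compact. So Proposition 1 and Lemma 2 show that the condition is necessary.

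For sufficiency, let $U=u(x)$ be individually rational, and let $\lambda_j$ be a minimax strategy of player $j$ against his opponent. For $q,p\in[0,1]$, put
$$y_1(q)=(1-q)x_1+q\lambda_1,\qquad y_2(p)=(1-p)x_2+p\lambda_2,$$
and let $f_i(q,p)=u_i(y_1(q),y_2(p))-U_i$. Each $f_i$ is affine in each variable.

Since $f_1(q,1)\le0$, the set $\{p:f_1(q,p)\le0\}$ is an interval $[\varphi(q),1]$. If $\varphi(q)>0$, then $f_1(q,\varphi(q))=0$. Since $f_1(0,0)=0$, we have $\varphi(0)=0$, that is, $f_1(0,p)\le0$ for all $p$. It follows that $f_1(q',p)\le0$ implies $f_1(q,p)\le0$ for $q\le q'$, so $\varphi$ is non-decreasing. Define $\psi(p)$ from $f_2$ in the same way.

Let $(q_0,p_0)=(1,1)$ and $(q_{k+1},p_{k+1})=(\psi(p_k),\varphi(q_k))$. By induction both sequences are non-increasing, so they converge. If some term is zero, the limit is $(0,0)$. Otherwise $f_1(q_k,p_{k+1})=f_2(q_{k+1},p_k)=0$ for all $k$. In both cases $f_1=f_2=0$ at the limit.

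Choose $L$ with $|f_i(q_L,p_L)|\le\delta$ for both players. Let $r^t=(y_1(q_{L-t}),y_2(p_{L-t}))$, and take any mixed-action version that contains these actions. The first ladder condition holds by the choice of $L$.

We check the second condition for player 1; the other case is symmetric. If $\ell(a_1)=L+1$, then player 2 plays $r_2^L=\lambda_2$, so $u_1\le U_1$. If $\ell(a_1)=t\le L$, then $a_1=y_1(q_{L-t})$, and player 2 plays $y_2(p)$ with $p\ge p_{L-t+1}=\varphi(q_{L-t})$. Again $u_1\le U_1$. Lemma 1 with $\delta=\epsilon/3$ completes the proof. ∎

## Appendix C. Oligopoly Games

*Proof of Theorem 2.* Rescale the payoffs to $[0,1]$, and let $x^*$ be the largest $x$ with $g(x)\ge w$. Since $g(1)\le w$ and $g$ is continuous, $g(x^*)=w$ and $g\le w$ on $[x^*,1]$.

Take $N$ so large that changing every action by at most $1/N$ changes the utilities by at most $\delta=\epsilon/3$. Let $q=\lceil Nx^*\rceil$, $L=N-q$ and $r_j^t=(q+t)/N$. Then $|u_i(r^0)-w|\le\delta$.

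If $a_i$ has level $L+1$, then in the second ladder condition all other players play $1$, so $u_i\le w$. Otherwise $a_i\ge x^*$, and all other actions are at least $a_i-1/N$. Monotonicity gives $u_i(a)\le g(a_i)+\delta\le w+\delta$. Lemma 1 now applies.

Finally, $\max g$ is an admissible value of $w$, because $g(y)\ge u_i(y,1,\dots,1)$ for every $y$. ∎

## Appendix D. Multi-Market Games

### D.1 The declarations

Let $U$ be feasible and individually rational. For each $i$, fix independent mixed actions $\lambda^i=(\lambda^i_j)_{j\ne i}$ with $\max_{a_i}u_i(a_i,\lambda^i)\le U_i$. Under the hypothesis of Theorem 4, take $\lambda_j^i=\lambda_j$ for all $i$. Set
$$\delta=\frac\epsilon7,\qquad L=\Big\lceil\frac1\delta\Big\rceil,\qquad \eta=\frac{\delta}{nL},\qquad W=\frac{2n}{\eta},$$
$$e(\ell)=\sum_{t=1}^{\ell}W^t,\qquad \beta=\frac{\delta}{n\,e(L)},\qquad \zeta=\frac{\beta\delta}{8}.$$

**Markets.** Let $m=\lceil\log_2(n(L+1))\rceil$ and $R=\lfloor(K-m)/L\rfloor$. Divide the markets into blocks $1,\dots,L$ of size $R$ and a header of size $h$, where $m\le h<m+L$. We require
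$$h\le\delta K,\qquad R\ge\frac{n+1}{\delta},\qquad nL\exp(-2R\delta^2/n^2)\le\zeta. \tag{2}$$
Since $\ln(1/\zeta)=O(\delta^{-1}\log(n/\delta))$, these conditions hold for all $K\ge K_0$, with $K_0=O(n^2\delta^{-4}\log(n/\delta))$.

**The target.** By Carathéodory's theorem, $U$ is a convex combination of at most $n+1$ vectors $u(a)$. Round the weights to multiples of $1/R$. This gives profiles $z(1),\dots,z(R)$ whose average payoff is within $(n+1)/R\le\delta$ of $U$ in every coordinate. Player $j$ *follows the target* in a block if he plays $z_j(1),\dots,z_j(R)$ there.

**Levels and suspects.** For each player $j$, assign a distinct header in $A_j^h$ to every pair $(\ell,k)$ with $0\le\ell\le L$ and $k\ne j$. A plan is *legal*, with level $\ell$ and suspect $k$, if it has the header of $(\ell,k)$ and follows the target in all blocks after block $\ell$. Every other plan is *illegal* and is assigned level $L$.

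In a profile $s$, write $\ell_j$ for the level of $s_j$, write $k_j$ for its suspect, and put $M_{-j}=\max_{k\ne j}\ell_k$. Player $j$ *lags* if $\ell_j<M_{-j}-1$.

**Tests.** For $0\le j\le n$, let $u_i^{(j)}(a)$ be the expected utility of $i$ when the action of every player $k\le j$ with $k\ne i$ is replaced by an independent draw from $\lambda_k^i$. Put $\Delta^i_j=u_i^{(j-1)}-u_i^{(j)}$ for $j\ne i$. The sum telescopes, so
$$u_i(a)=u_i(a_i,\lambda^i)+\sum_{j\ne i}\Delta_j^i(a)\le U_i+\sum_{j\ne i}\Delta_j^i(a). \tag{3}$$
For fixed $a_{-j}$, the function $\Delta_j^i(\cdot,a_{-j})$ has mean zero under $\lambda_j^i$ and takes values in an interval of length $1$.

A player $j$ with a legal plan *fails* if the average of $\Delta_j^i$ over some block among $1,\dots,\ell_j$ exceeds $\delta/n$, for some $i\ne j$ with $\lambda_j^i=\lambda_j^{k_j}$.

Let $\sigma_j(\ell,k)$ be the random legal plan with level $\ell$ and suspect $k$ whose entries in the first $\ell$ blocks are independent draws from $\lambda_j^k$. By Hoeffding's inequality, a union bound and (2),
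$$\Pr[\sigma_j(\ell,k)\text{ fails against }s_{-j}]\le\zeta\qquad\text{for every fixed }s_{-j}. \tag{4}$$

**Declared utilities.** Put $v_j(s)=-4$ if $s_j$ is illegal. Otherwise put
$$v_j(s)=-\mathbf 1[j\text{ lags}]-\mathbf 1[j\text{ fails}]-\eta\,\ell_j+\beta\,e(\ell_{k_j}). \tag{5}$$
The last two terms have absolute value at most $\delta/n$ each, so a legal plan earns at least $-3$. Player $j$ *complies* in a round if his plan is legal and he neither lags nor fails.

### D.2 Properties of the declared game

**Lemma 5.** *Let $1\le t\le L$. For every plan $s_j$ of level at least $t$, there is a legal plan $s_j'$ of level $t-1$ such that, for all $s_{-j}$,*
$$v_j(s_j',s_{-j})-v_j(s_j,s_{-j})\ge\eta-\mathbf 1[M_{-j}\ge t+1].$$

*Proof.* If $s_j$ is illegal, every legal plan gains at least $1$. Otherwise let $s_j'$ have level $t-1$, the same suspect, and the same entries in the first $t-1$ blocks. It fails only if $s_j$ does. It saves at least $\eta$ in level cost and has the same last term in (5). It lags only if $M_{-j}\ge t+1$. ∎

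Apply the lemma with $t=L,L-1,\dots,1$. This shows that iterated strict dominance removes all plans of positive level. When all levels are zero, everyone follows the target in every block, and $|\bar u_i-U_i|\le\delta+h/K\le2\delta$. By Lemma 2, all domination-avoiding agents therefore satisfy
$$|\Pi_i^T(v)-U_i|\le2\delta+o(1). \tag{6}$$

**Lemma 6.** *Against any opponents, a regret minimizer with declaration $v_j$ does not comply in an expected fraction of at most $3\delta/n+o(1)$ of the rounds.*

*Proof.* For any $k\ne j$, the plan $\sigma_j(L,k)$ never lags. By (4), it earns at least $-\zeta-\eta L\ge-2\delta/n$ in expectation against every $s_{-j}$. The agent itself earns at most $\delta/n-\mathbf 1[j\text{ does not comply}]$ in each round. Average the regret inequality over the realizations of $\sigma_j(L,k)$. ∎

**Lemma 7.** *If every $j\ne i$ complies and has $\lambda_j^{k_j}=\lambda_j^i$, then $\bar u_i(s)\le U_i+3\delta$.*

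*Proof.* Let $M$ be the highest level of any player, including $i$. No $j\ne i$ lags, so each of them has level at least $M-1$. In every block before block $M$, the tests and (3) bound the average of $u_i$ by $U_i+\delta$. In every block after block $M$, all players follow the target, which gives the same bound. The header and block $M$ make up at most a $\delta+1/L\le2\delta$ fraction of the markets. ∎

*Proof of Theorem 4.* Inequality (6) gives the first requirement of Definition 3. Here $\lambda_j^k$ does not depend on $k$. So Lemmas 6 and 7 bound the utility of a deviating user $i$ by $U_i+6\delta+o(1)$. ∎

### D.3 Identifying the deviator

Let user $i$ use an arbitrary strategy, and let all other agents be mean-based regret minimizers with declarations (5). Write $\gamma$ for the largest of their parameters $\gamma_T$, and define staleness using $\gamma$. All $o(\cdot)$ terms below are uniform in the strategy of $i$.

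Let $B$ be the number of rounds in which some agent $j\ne i$ plays a stale plan. There are finitely many plans, so $\mathbb EB=O(\gamma T)=o(T)$. Let $N_k^t(\tau)$ count the rounds up to $\tau$ in which player $k$ has level at least $t$. In particular, $N_k^{L+1}=0$. Define the *score* of player $k$ and a random error term by
$$Z_k(\tau)=\sum_{\tau'\le\tau}e(\ell_k^{\tau'})=\sum_{t=1}^LW^tN_k^t(\tau),\qquad D=e(L)\Big(B+1+\frac{\gamma T}{\eta}\Big).$$
Then $\mathbb ED=o(T)$.

**Lemma 8.** *On every realization of the play, $Z_j(\tau)\le\frac12Z_i(\tau)+2D$ for all $j\ne i$ and all $\tau\le T$.*

*Proof.* Fix $j\ne i$ and $1\le t\le L$. Suppose that in round $\tau'+1\le\tau$, agent $j$ plays a plan of level at least $t$ that is not stale. Summing Lemma 5 over the first $\tau'$ rounds gives
$$\eta\tau'-\sum_{k}N_k^{t+1}(\tau)\le\gamma T.$$
For the last such round we have $N_j^t(\tau)\le\tau'+1+B$. If there is no such round, then $N_j^t(\tau)\le B$. In both cases,
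$$N_j^t(\tau)\le B+1+\frac{\gamma T}{\eta}+\frac1\eta\sum_kN_k^{t+1}(\tau).$$
Multiply by $W^t$ and sum over $t$. Since $\eta W=2n$, we obtain
$$Z_j(\tau)\le D+\frac1{2n}\sum_kZ_k(\tau).$$
Let $Z^*=\max_{j\ne i}Z_j(\tau)$. Then $Z^*\le D+Z_i(\tau)/(2n)+Z^*/2$. Hence $Z^*\le2D+Z_i(\tau)/n$, and $n\ge2$. ∎

*Proof of Theorem 3.* For Part 1, inequality (6) gives the first requirement of Definition 3. It remains to bound the utility of the deviator $i$.

The event $D\le\delta T/8$ has probability $1-o(1)$, by Markov's inequality. We work on this event and assume that $T$ is so large that $\gamma<\beta\delta/8$. Call round $\tau+1$ *early* if $Z_i(\tau)<\delta T$, and *late* otherwise. Since $Z_i$ is non-decreasing, the early rounds form an initial segment.

*Early rounds.* If round $\tau+1$ is early, Lemma 8 gives $\sum_kZ_k(\tau)\le n\delta T+2nD$. Every round in which some level is positive adds at least $W\ge2n$ to this sum. So at most $\delta T/2+D+1$ early rounds have a positive level. In all other early rounds, $\bar u_i\le U_i+2\delta$.

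*Late rounds.* If round $\tau+1$ is late, Lemma 8 gives, for every $k\ne i$,
$$Z_i(\tau)-Z_k(\tau)\ge\frac{\delta T}{2}-2D\ge\frac{\delta T}{4}.$$
Consider a legal plan of an agent $j\ne i$ with level $\ell$ and suspect $k\ne i$. Compare it with $\sigma_j(\ell,i)$ on the realized first $\tau$ rounds. The two plans lag in the same rounds and pay the same level cost. By (4) and (5), the expected cumulative advantage of $\sigma_j(\ell,i)$ is at least
$$\beta\big(Z_i(\tau)-Z_k(\tau)\big)-\zeta\tau\ \ge\ \frac{\beta\delta T}{8}\ >\ \gamma T.$$
Some realization of $\sigma_j(\ell,i)$ attains this advantage, so the original plan is stale.

Consequently, in a late round in which all agents $j\ne i$ comply and none plays a stale plan, all of them suspect $i$. Lemma 7 then gives $\bar u_i\le U_i+3\delta$.

*The total.* We have shown that $\bar u_i\le U_i+3\delta$ in every round, with three exceptions:

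- at most $\delta T/2+D+1$ early rounds;
- the $B$ rounds in which some agent $j\ne i$ plays a stale plan;
- the rounds in which some agent $j\ne i$ does not comply, whose expected number is at most $3\delta T+o(T)$ by Lemma 6.

Since $\bar u_i\le1$ and $U_i\ge0$, user $i$ earns at most $U_i+6.5\,\delta+o(1)$. This is less than $U_i+\epsilon$ for large $T$, which proves Part 1.

For Part 2, apply Proposition 1 to $G^K$. Every payoff of a mixed profile of $G^K$ is feasible in $G$. If the opponents of $i$ choose their plans independently, then their actions in each market are independent. Player $i$ can then obtain at least $\underline u_i$ in each market, so his minimax value in $G^K$ is at least $\underline u_i$. ∎

### D.4 The impossibility results

We use linear programming duality in the following form. Let $f,g_1,\dots,g_r$ be functions on a finite set. Suppose that some distribution satisfies $\mathbb Eg_k\le0$ for all $k$, and that every such distribution satisfies $\mathbb Ef\le0$. Then $f\le\sum_kc_kg_k$ pointwise for some $c_k\ge0$. Below, the $g_k$ are regrets, and any Nash equilibrium of the declared game satisfies the constraints. All functions are extended multilinearly to mixed plans.

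*Proof of Theorem 5.*

**Part 1.** Suppose that cooperation is the strict best reply of agent 2 to defection. User 1 can then declare defection strictly dominant. By Lemma 2, his utility tends to $1>\epsilon$. The same argument applies with the roles exchanged. So defection must be a best reply to defection for both agents. By Lemma 3, some mean-based regret minimizers then reach $(-1,-1)$, a contradiction.

**Part 2.** Suppose that $v$ $\epsilon$-implements $(0,0)$ for all regret minimizers. Let $d(s_j)$ be the fraction of markets in which $s_j$ defects.

By Lemma 4, every distribution under which player 2 has no regret gives user 1 at most $\epsilon$, and symmetrically. By the same lemma, every distribution under which neither player has regret has total utility at least $-2\epsilon$. Apply duality to these three statements, and collect the multipliers of each player into a mixed plan. We obtain mixed plans $\lambda_j,y_j$ and constants $c_j,c_j'\ge0$ such that, for all $s$,
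$$d(s_1)-2d(s_2)-\epsilon\le c_2\,[v_2(s_1,\lambda_2)-v_2(s)], \tag{7}$$
$$d(s_2)-2d(s_1)-\epsilon\le c_1\,[v_1(\lambda_1,s_2)-v_1(s)], \tag{8}$$
$$d(s_1)+d(s_2)-2\epsilon\le c_1'[v_1(y_1,s_2)-v_1(s)]+c_2'[v_2(s_1,y_2)-v_2(s)]. \tag{9}$$

Evaluate (7) with $s_1$ defecting everywhere and $s_2=\lambda_2$. This gives $d(\lambda_2)\ge(1-\epsilon)/2$. Likewise, (8) gives $d(\lambda_1)\ge(1-\epsilon)/2$. Evaluating (9) at $(y_1,y_2)$ gives $d(y_1)+d(y_2)\le2\epsilon$.

At $(\lambda_1,y_2)$, the left side of (7) is therefore at least $(1-11\epsilon)/2>0$. Hence $v_2(\lambda_1,\lambda_2)>v_2(\lambda_1,y_2)$. Symmetrically, $v_1(\lambda_1,\lambda_2)>v_1(y_1,\lambda_2)$. So at $(\lambda_1,\lambda_2)$ the right side of (9) is at most $0$, while its left side is at least $1-3\epsilon>0$. This is a contradiction.

**Part 3.** Let $A_1=A_2=\{C,P\}$ and $A_3=\{C,P_1,P_2\}$. The profile $(C,C,C)$ has payoff $U=(\frac14,\frac14,1)$. At every other profile:

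- $u_1=0$ if $(a_2,a_3)=(P,P_1)$, and $u_1=1$ otherwise;
- $u_2=0$ if $(a_1,a_3)=(P,P_2)$, and $u_2=1$ otherwise;
- $u_3=0$.

All minimax values are $0$, and $U$ is Pareto efficient. Also, $u_1+u_2\ge1$ at every profile other than $(C,C,C)$.

Suppose that $v$ $\epsilon$-implements $U$ in $G^K$ for swap-regret minimizers. By Lemma 4 and duality, for $i=1,2$ there are non-negative matrices $Q_j^i$, indexed by the plans of $j$, such that for all $s$,
$$\bar u_i(s)-\tfrac14-\epsilon\le\sum_{j\ne i}\sum_bQ_j^i(s_j,b)\,[v_j(b,s_{-j})-v_j(s)]. \tag{10}$$
Regard a non-negative matrix $Q$ as the transition rates of a Markov chain. The chain has a stationary distribution $x$, and this distribution satisfies $\sum_{b,b'}x(b)Q(b,b')[f(b')-f(b)]=0$ for every function $f$. Let $x_1$, $x_2$, $x_3$ and $x_3'$ be stationary for $Q_1^2$, $Q_2^1$, $Q_3^1+Q_3^2$ and $Q_3^1$, respectively.

First let player 1 play $P$ everywhere, against $(x_2,x_3')$. The right side of (10) for $i=1$ vanishes, so $\bar u_1\le\frac14+\epsilon$. Player 1 earns $1$ in every market where player 2 plays $C$. Hence $x_2$ plays $C$ in an expected fraction of at most $\frac14+\epsilon$ of the markets.

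Now add the inequalities (10) for $i=1,2$ at $(x_1,x_2,x_3)$. The sum of the right sides vanishes, so $\bar u_1+\bar u_2\le\frac12+2\epsilon$. But $(C,C,C)$ occurs in an expected fraction of at most $\frac14+\epsilon$ of the markets, so $\bar u_1+\bar u_2\ge1-\frac12(\frac14+\epsilon)$. Together these give $\epsilon\ge3/20$. ∎
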